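\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\title{Expanders Meet a Rank Test:\\ Easy Instances of Noisy $k$-XOR Without Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noisy $k$-XOR problem asks us to tell a uniform vector in $\F_2^M$ from $Ax+e$. Here $A$ is the adjacency matrix of a $k$-left-regular graph with $M$ constraints and $N$ variables, $x$ is uniform, and $e$ is noise of rate $\eta$. B{\l}asiok, Lou, Rosen and Sudan proved that it is solvable in polynomial time at $\eta=1/3$ on explicit $(N^{1-\alpha},1-o(1))$-expanders with $M=2^{\Theta(\log^2N)}$ and $k=(\log N)^{\Theta(1/\alpha)}$. Their proof uses a Reed--Muller decoder and the theorem that Reed--Muller codes achieve erasure capacity.

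We give a short proof that needs neither. The algorithm cuts its input into blocks of constant length and computes the rank of one matrix of monomials. The whole argument, including the expansion of the graphs, consists of linear algebra and textbook tail bounds, and it works for every constant $\eta<1/2$. The same rank statistic also proves their second theorem, with $M=N^{\Theta(1)}$ and $\eta=N^{-c}$, without the conjecture on Reed--Muller codes that they assumed.
\end{abstract}

\section{Introduction}

Noisy $k$-XOR is a basic example of a testing problem that is statistically easy and is believed to be computationally hard. Many known lower bounds for it use only the expansion of the constraint graph. B{\l}asiok, Lou, Rosen and Sudan~\cite{BLRS26} showed that expansion is nevertheless not a sufficient condition for hardness.

Their algorithm recovers the planted codeword, which is more than the problem requires. We show that if one only aims to distinguish, their theorem has an elementary proof.

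\subsection{The Noisy $k$-XOR Problem}

Let $H$ be a bipartite graph with $M$ left vertices (constraints), each of degree $k$, and $N$ right vertices (variables). Let $A_H\in\F_2^{M\times N}$ be its adjacency matrix.

\begin{definition}
The \emph{$\eta$-noisy $k$-XOR distinguishing problem} for $H$ is to decide which of two distributions a given $y\in\F_2^M$ came from.
\begin{itemize}
\item \emph{Null:} $y$ is uniform.
\item \emph{Planted:} $y=A_Hx+e$, with $x\in\F_2^N$ uniform and the bits of $e$ independent $\mathrm{Ber}(\eta)$.
\end{itemize}
The \emph{advantage} of an algorithm is the difference between its two acceptance probabilities.
\end{definition}

\subsection{Expansion and Conjectured Hardness}

Write $\Gamma(S)$ for the set of neighbors of $S$. The graph $H$ is \emph{$(T,\gamma)$-expanding} if $|\Gamma(S)|\ge\gamma k|S|$ for every set $S$ of at most $T$ constraints. When $\gamma>1/2$, any $T$ rows of $A_H$ are linearly independent, so any $T$ bits of a planted word are uniform. Expansion also gives Sum-of-Squares lower bounds~\cite{Bar14}. Such evidence led to conjectures that the problem is hard on every good expander~\cite{Ale03,Bar14}; see~\cite{BLRS26} for precise versions.

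\subsection{Our Results}

The case $\eta=1/3$ of the following statement is Main Theorem~1 of~\cite{BLRS26}, with advantage $1-o(1)$ and running time $\mathrm{poly}(M)$.

\begin{mainthm}\label{main1}
For all constants $\alpha>0$ and $0\le\eta<1/2$ there is an explicit infinite family of $k$-left-regular, $(N^{1-\alpha},1-o(1))$-expanding graphs with
\[
M=2^{\Theta(\log^2N)},\qquad k=(\log N)^{\Theta(1/\alpha)},
\]
on which a deterministic $O(M^3)$-time algorithm solves the $\eta$-noisy $k$-XOR distinguishing problem with advantage $1-e^{-\Omega(M)}$.
\end{mainthm}

The next statement is Main Theorem~2 of~\cite{BLRS26}. There it is conditional on a conjecture about erasure recovery for Reed--Muller codes. Here it is unconditional.

\begin{mainthm}\label{main2}
For all constants $\alpha,c>0$ there is an explicit infinite family of $k$-left-regular, $(N^{1-\alpha},1-o(1))$-expanding graphs with
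\[
M=N^{\Theta(1)},\qquad k=(\log N)^{\Theta(1/\alpha)},
\]
on which a deterministic $O(M^3)$-time algorithm solves the $N^{-c}$-noisy $k$-XOR distinguishing problem with advantage $1-o(1)$.
\end{mainthm}

\begin{remark}
The proof in~\cite{BLRS26} keeps two advantages that are not part of these statements. Its algorithm finds $A_Hx$, while ours does not. Also, its constant in $M=2^{\Theta(\log^2N)}$ is moderate, while ours is enormous; we make no attempt to reduce it.
\end{remark}

\subsection{Our Techniques}

We keep the graphs of~\cite{BLRS26}, which are the expanders of Guruswami, Umans and Vadhan (GUV)~\cite{GUV09}. We also keep their observation that on these graphs $A_Hx$ is the truth table of a low-degree polynomial. Both facts about the graphs are proved below, the expansion by a one-paragraph determinant argument.

What we replace is the algorithm and its analysis. The original proof reduces decoding from errors to decoding from erasures~\cite{SSV17}. It then invokes the capacity theorem of Kudekar et al.~\cite{KKM17}, which rests on the theory of sharp thresholds, and estimates the rate of the code by the Berry--Esseen theorem. We use two short lemmas on the rank of a matrix instead (Lemmas~\ref{lem:null} and~\ref{lem:planted}). The only results quoted without proof are the standard inequalities in Section~\ref{sec:prelim}.

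\subsection{Related Work}

\paragraph{Easy instances on expanders.}
The closest work after~\cite{BLRS26} is by Hair and Sahai~\cite{HS26}. They obtain constant $k$ and $M=N^{O(1)}$, and they tolerate a $1/2-\eps$ fraction of arbitrary errors. In these respects their theorem is stronger than ours. Their graphs, however, are sampled at random and have a fixed constant expansion loss, so their theorem does not give the explicit families with loss $o(1)$ considered here. They too avoid decoding by computing a rank, in their case of a matrix of linear forms in $y$. The worst-case formulation of Theorem~\ref{thm:test} follows theirs. Earlier, Oliveira, Santhanam and Tell~\cite{OST19} used natural proofs to attack Goldreich's generator on expanders with low-complexity neighbor functions.

\paragraph{Rank tests.}
For blocks of length one, our statistic is of the kind that Razborov and Rudich~\cite{RR97} extracted from Smolensky's dimension argument~\cite{Smo87}. Carmosino et al.~\cite{CIKK17} observed that such natural properties tolerate errors. Treating the received symbols as extra variables is the interpolation idea of list decoding~\cite{Sud97}, used with tuples of symbols in~\cite{CS03,PV05}. Mao~\cite{Mao26} uses the rank of a matrix of monomials in the observed bits to refute the low-degree conjecture at a small constant noise rate. The first half of the proof of Lemma~\ref{lem:null} is an averaged form of the closure bound of Nie and Wang~\cite{NW15}. To our knowledge, the new step here is to use blocks so that a crude rank bound suffices at every noise rate below $1/2$.

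\paragraph{The GUV graphs.}
Their linearity in characteristic two was noted by Cheraghchi~\cite{Che11}. Our proof of their expansion is the argument of~\cite{GUV09}, recast as a count of the roots of a determinant. That way of counting comes from Guruswami and Kopparty~\cite{GK16}, and is applied to Parvaresh--Vardy subspace designs in~\cite{CDG26}.

\section{Technical Overview}

The constraints are indexed by $\F_2^m$, and $A_Hx$ is a polynomial of degree at most $d\approx\log N$. With $m=Cd^2$ for a large constant $C$, the task is to recognize noisy polynomials whose degree is a small multiple of $\sqrt m$.

Group the bits of $y$ into blocks of constant length $b$, so that $y$ becomes a map $\F_2^n\to\F_2^b$. Form a matrix with one row for each $v\in\F_2^n$. Its columns are the monomials in $(v,y(v))$ of degree at most $r$ in $v$. Choose $r$ so that the columns outnumber the rows by a large constant factor that does not depend on $b$.

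For uniform $y$, this surplus of columns makes it easy to show that the rank is close to the number of rows. Now let $y=f+e$ with $f$ of degree $d$. We can remove $f$ at the price of raising $r$ by $bd$, which is too little to change the number of columns much. The matrix for $e$ splits into $2^b$ pieces, one for each value of a block. A constant fraction of the blocks of $e$ have low weight, and low-weight values form an exponentially small fraction of $\F_2^b$. So a constant fraction of the rows is crowded into very few columns, and the rank drops.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $\wt$ is Hamming weight. Let $P_r$ be the space of functions $\F_2^n\to\F_2$ of degree at most $r$. The monomials $v^I=\prod_{i\in I}v_i$ with $|I|\le r$ form a basis, so
\[
R_r:=\dim P_r=\sum_{j\le r}\binom nj .
\]
For $Z\subseteq\F_2^n$, let $\rk_r(Z)$ be the dimension of the space of restrictions $\{g|_Z:g\in P_r\}$. Clearly $\rk_r(Z)\le\min\{|Z|,R_r\}$.

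\begin{fact}[Bounded differences~\cite{McD89}]\label{fact:mcd}
Let $\xi$ be a real function of $t$ independent random variables that changes by at most $1$ when one variable is changed. For $\lambda\ge0$, each of the events $\xi\le\E\xi-\lambda$ and $\xi\ge\E\xi+\lambda$ has probability at most $e^{-2\lambda^2/t}$.
\end{fact}

\begin{fact}[Binomial estimates]\label{fact:bin}
Let $n\ge1$. Then $\binom nj\le2^n/\sqrt n$ for all $j$. If $0\le\lambda\le n/2$, then
\[
\sum_{j\le n/2-\lambda}\binom nj\le2^ne^{-2\lambda^2/n},
\qquad\text{and}\qquad
\binom n{n/2-\lambda}\ge\frac{2^{\,n-4\lambda^2/n}}{n+1}\quad\text{when }n/2-\lambda\in\mathbb Z.
\]
\end{fact}

The last estimate combines $\binom n{pn}\ge2^{nH_2(p)}/(n+1)$ with the bound $H_2(p)\ge4p(1-p)$ on the binary entropy. It is needed only for Main Theorem~\ref{main2}.

\section{The Counterexample Graphs}

\subsection{GUV Graphs and Low-Degree Polynomials}

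Let $q=2^\ell$ and $h$ be powers of two, both at least $2$, and let $s,D\ge1$ be integers. Let $K=\F_q(\omega)$ be the field with $q^D$ elements. For $a\in K$, let $[a]\in\F_q[Y]$ be the unique polynomial of degree less than $D$ with $[a](\omega)=a$.

\begin{definition}[\cite{GUV09}]
The graph $H(q,h,s,D)$ has constraints $K$ and variables $\F_q\times\F_q^s$. For each $u\in\F_q$, the constraint $a$ is joined to the variable $(u,L_u(a))$, where
\[
L_u(a)=\bigl([a](u),\ [a^h](u),\ \dots,\ [a^{h^{s-1}}](u)\bigr).
\]
\end{definition}

Put $m=D\ell$ and $d=s\ell$. Then $M=2^m$, $N=2^{d+\ell}$ and $k=q$. The graph can be written down deterministically in time $\mathrm{poly}(M,N)$, since the fields can be found by exhaustive search. Fixing bases over $\F_2$, we identify $K$ with $\F_2^m$ and $\F_q^s$ with $\F_2^d$.

\begin{lemma}[\cite{BLRS26}]\label{lem:degree}
For every $x\in\F_2^N$, the word $A_Hx$, viewed as a function $\F_2^m\to\F_2$, has degree at most $d$.
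\end{lemma}

\begin{proof}
Squaring in $K$, the map $a\mapsto[a]$, and evaluation at $u$ are all additive. So $L_u:\F_2^m\to\F_2^d$ is linear. In $(A_Hx)(a)=\sum_ux(u,L_u(a))$, each term is a Boolean function of $d$ linear forms in $a$, and hence has degree at most $d$.
\end{proof}

\subsection{Expansion from a Vandermonde Determinant}

\begin{lemma}[\cite{GUV09}]\label{lem:expansion}
The graph $H(q,h,s,D)$ is $(h^s,\,1-shD/q)$-expanding.
\end{lemma}

\begin{proof}
Let $S\subseteq K$ have size $t$, with $1\le t\le h^s$. Write each integer $0\le j<t$ in base $h$ as $j=\sum_{i<s}j_ih^i$, and define a $t\times t$ matrix over $\F_q[Y]$ by
\[
V_{a,j}=\prod_{i<s}[a^{h^i}]^{\,j_i}\qquad(a\in S,\ 0\le j<t).
\]
At $Y=\omega$ this is the Vandermonde matrix $(a^j)$. So $\det V$ is a nonzero polynomial, and its degree is at most $t\cdot shD$. At $Y=u\in\F_q$, row $a$ depends only on $L_u(a)$. In each group of rows with the same value of $L_u$, subtract one row from all the others. This produces $t-|L_u(S)|$ rows divisible by $Y-u$, so $u$ is a root of $\det V$ of at least that multiplicity. Summing over $u$,
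\[
qt-|\Gamma(S)|=\sum_{u\in\F_q}\bigl(t-|L_u(S)|\bigr)\le\deg\det V\le t\cdot shD.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:family}
Fix $\alpha\in(0,1)$ and $C\ge1$, and put $w=\lceil2/\alpha\rceil$. Let $s\to\infty$ through powers of two, and let
\[
q=s^{4w},\qquad h=q/s^4,\qquad 1\le D\le Cs^2\ell .
\]
Then $H(q,h,s,D)$ is $(N^{1-\alpha},1-o(1))$-expanding, $k=(\log N)^{\Theta(1/\alpha)}$, and $d=(1-o(1))\log N$.
\end{corollary}

\begin{proof}
Since $\ell=4w\log s$, the loss is $shD/q\le C\ell/s=o(1)$. For $s\ge2/\alpha$ we have
\[
h^s=q^{s(1-1/w)}\ge q^{s(1-\alpha/2)}\ge q^{(s+1)(1-\alpha)}=N^{1-\alpha}.
\]
Finally, $\log N=(s+1)\ell$. Hence $d=(1-o(1))\log N$ and $k=s^{4w}=(\log N)^{4w-o(1)}$.
\end{proof}

\section{A Rank Distinguisher for Noisy Polynomials}

Let $b\ge1$ be a constant power of two, and put $n=m-\log b$. By fixing its last $\log b$ variables in all possible ways, split a word $y:\F_2^m\to\F_2$ into $b$ functions $y_1,\dots,y_b:\F_2^n\to\F_2$. If $y$ has degree at most $d$, so does each $y_j$. Call $y(v)=(y_1(v),\dots,y_b(v))\in\F_2^b$ the \emph{block} at $v$.

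\begin{definition}
Let $\rho_r(y)$ be the rank over $\F_2$ of the matrix whose rows are indexed by $v\in\F_2^n$ and whose columns are the functions
\[
v\ \longmapsto\ v^I\prod_{j\in J}y_j(v),\qquad I\subseteq[n],\quad|I|\le r,\quad J\subseteq[b].
\]
\end{definition}

The matrix has $2^n$ rows and $2^bR_r$ columns, so Gaussian elimination computes $\rho_r(y)$ in time $O(M^3)$. Changing one block changes one row, and so changes $\rho_r(y)$ by at most $1$.

The monomials in $b$ bits span all functions on $\F_2^b$. Therefore the column space is also spanned by the functions $g(v)\cdot\mathbf 1[y(v)=z]$ with $g\in P_r$ and $z\in\F_2^b$. Different values of $z$ give disjoint supports, so
\begin{equation}\label{eq:split}
\rho_r(y)=\sum_{z\in\F_2^b}\rk_r\bigl(\{v:y(v)=z\}\bigr).
\end{equation}

\subsection{The Null Case}

\begin{lemma}\label{lem:null}
Let $0\le r\le n$, and let $X=2^n$ and $X'=2^bR_r$ be the numbers of rows and columns. For uniform $y$,
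\[
\E\rho_r(y)\ \ge\ \frac{XX'}{X+X'}\ \ge\ \max\Bigl\{X-\frac{X^2}{X'},\ X'-\frac{X'^2}{X}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Each set $Z$ in~\eqref{eq:split} contains every point independently with probability $2^{-b}$. Let $\mu=\E\rk_r(Z)$. Put $\psi(v)=(v^I)_{|I|\le r}$, so that $\rk_r(Z)$ is the dimension of the span of $\psi(Z)$. Say that $v$ is \emph{free from $Z$} if $\psi(v)$ is outside this span. Equivalently, some $g\in P_r$ vanishes on $Z$ but not at $v$. Both $P_r$ and the distribution of $Z$ are invariant under translations, so $\theta=\Pr[v\text{ is free from }Z]$ does not depend on $v$.

Fix $R_r$ points whose vectors $\psi(v)$ are linearly independent. At most $\rk_r(Z)$ of them fail to be free from $Z$. Taking expectations gives $(1-\theta)R_r\le\mu$.

On the other hand, the points $v\in Z$ that are free from $Z\setminus\{v\}$ have linearly independent vectors $\psi(v)$. The event $v\in Z$ is independent of $Z\setminus\{v\}$, and $v$ is free from $Z\setminus\{v\}$ with probability at least $\theta$. Hence
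\[
\mu\ \ge\ 2^{n-b}\,\theta\ \ge\ 2^{n-b}(1-\mu/R_r).
\]
By~\eqref{eq:split} we have $\E\rho_r(y)=2^b\mu$, so this says $\E\rho_r(y)\ge X\bigl(1-\E\rho_r(y)/X'\bigr)$. Rearranging gives the first inequality. The second follows from $\frac{XX'}{X+X'}=X-\frac{X^2}{X+X'}$ and symmetry.
\end{proof}

\subsection{The Planted Case}

\begin{lemma}\label{lem:planted}
Let $f,e:\F_2^m\to\F_2$ with $\deg f\le d$. For every set $B\subseteq\F_2^b$,
\[
\rho_r(f+e)\ \le\ \rho_{r+bd}(e)\ \le\ |B|\,R_{r+bd}+\#\{v:e(v)\notin B\}.
\]
\end{lemma}

\begin{proof}
Expanding the column $v^I\prod_{j\in J}(f_j+e_j)$ gives a sum of terms $g\prod_{j\in J'}e_j$ with $J'\subseteq J$ and $g\in P_{r+bd}$. This proves the first inequality. For the second, apply~\eqref{eq:split} to $e$. Bound each term with $z\in B$ by $R_{r+bd}$, and each other term by the size of its set.
\end{proof}

\subsection{The Test}

\begin{theorem}\label{thm:test}
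For every rational $\eps\in(0,1/4)$ there is an integer $C$ with the following property. Whenever $d\ge1$ and $m\ge Cd^2$, a deterministic $O(M^3)$-time test on words of length $M=2^m$
\begin{enumerate}
\item accepts every word $f+e$ with $\deg f\le d$ and $\wt(e)\le(1/2-2\eps)M$, and
\item accepts a uniform word with probability $e^{-\Omega(M)}$.
\end{enumerate}
The implied constants depend only on $\eps$.
\end{theorem}

\begin{proof}
Fix a power of two $b$ with $e^{-2\eps^2b}\le\eps^2/4$, and let $C=5b^24^b$. Then $\sqrt n\ge2bd\cdot2^b$. Let $r$ be the least integer with $R_r\ge(2/\eps)2^{n-b}$. It lies in $[0,n]$, since $2^{-b}\le e^{-2\eps^2b}\le\eps/2$. By the minimality of $r$ and Fact~\ref{fact:bin},
\begin{equation}\label{eq:growth}
R_{r+bd}\ \le\ R_{r-1}+(bd+1)\frac{2^n}{\sqrt n}\ \le\ \frac4\eps\,2^{n-b}.
\end{equation}
The test accepts if and only if $\rho_r(y)\le(1-\eps)2^n$.

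For the first claim, let $B$ be the set of $z\in\F_2^b$ of weight at most $(1/2-\eps)b$. Fact~\ref{fact:bin} gives $|B|\le2^b\eps^2/4$. By Markov's inequality, the fraction of blocks of $e$ that lie outside $B$ is at most $(1/2-2\eps)/(1/2-\eps)\le1-2\eps$. Lemma~\ref{lem:planted} and~\eqref{eq:growth} now give
\[
\rho_r(f+e)\le\eps2^n+(1-2\eps)2^n=(1-\eps)2^n.
\]

For the second claim, $X'\ge(2/\eps)X$, so Lemma~\ref{lem:null} gives $\E\rho_r(y)\ge(1-\eps/2)2^n$. Apply Fact~\ref{fact:mcd} to the $2^n=M/b$ independent blocks. The test accepts with probability at most $e^{-\eps^2M/(2b)}$.
\end{proof}

\section{Putting the Test and Expansion Together}

We may assume $\alpha<1$, since the expansion requirement is vacuous otherwise.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Choose a rational $\eps>0$ with $\eta<1/2-2\eps$; for $\eta=1/3$, take $\eps=1/16$. Let $C$ be given by Theorem~\ref{thm:test}, and use the graphs of Corollary~\ref{cor:family} with $D=Cs^2\ell$. They have the required degree and expansion. Also $m=Cd^2$, so $M=2^{\Theta(\log^2N)}$.

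In the planted case, $A_Hx$ has degree at most $d$ by Lemma~\ref{lem:degree}. By Fact~\ref{fact:mcd}, $\wt(e)\le(1/2-2\eps)M$ except with probability $e^{-\Omega(M)}$. So the test of Theorem~\ref{thm:test} accepts with probability $1-e^{-\Omega(M)}$. In the null case it accepts with probability $e^{-\Omega(M)}$.
\end{proof}

\subsection{Polynomially Many Constraints}

At inverse-polynomial noise, blocks of length one suffice. This time we use a matrix with far fewer columns than rows, and look for dependencies among the columns.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Fix an integer $C\ge20$ with $C>196/c$, and use the graphs of Corollary~\ref{cor:family} with $D=Cs$. Then $m=Cd$ and $M=N^{C-o(1)}$. Take $b=1$, so that $n=m$. Put
\[
r=m/2-6d,\qquad R=R_r,\qquad R'=R_{r-d}.
\]
Here $r$ is an integer because $d$ is even, and $r\ge d$. The test accepts if and only if $\rho_r(y)\le2R-R'/2$.

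Fact~\ref{fact:bin} gives $R\le Me^{-72d/C}$ and $R'\ge M2^{-196d/C}/(m+1)$. Also $\eta=N^{-c}\le2^{-cd}$. The three inequalities $196\ln2<144$, $196/C<c$ and $196/C<C/2$ give, respectively,
\[
R^2/M=o(R'),\qquad\eta M=o(R'),\qquad\sqrt M=o(R').
\]

In the planted case, $f=A_Hx$ has degree at most $d$ by Lemma~\ref{lem:degree}. The column space for $f$ is the image of the map $(g_0,g_1)\mapsto g_0+fg_1$ on $P_r\times P_r$. Its kernel contains $(fg,g)$ for every $g\in P_{r-d}$, so $\rho_r(f)\le2R-R'$. Each error changes one row, so $\rho_r(f+e)\le2R-R'+\wt(e)$. By Markov's inequality, the test rejects with probability at most $2\eta M/R'=o(1)$.

In the null case, Lemma~\ref{lem:null} gives $\E\rho_r(y)\ge2R-4R^2/M$, which is at least $2R-R'/4$ for large $s$. By Fact~\ref{fact:mcd}, the test accepts with probability at most $e^{-R'^2/(8M)}=o(1)$.
\end{proof}

\end{document}
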